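\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\osig}{\overline{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{What does it take to learn at the gaussian rate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartl and Mendelson proved that a convex class can be learned, with respect to the squared loss, at a rate governed by its limiting gaussian process and its metric entropy. They assume only $L_4-L_2$ norm equivalence and rough knowledge of $L_2$ distances. We give a short, self-contained proof of their theorem, with explicit constants.

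Our procedure selects the function whose estimated risk is lowered the least by small moves inside the class. It uses one uniform mean estimator, built from truncated means and nearest-point projections of gaussian perturbations. The proof needs no majorizing measures theorem, no estimators for product or multiplier classes, and no tournament.
\end{abstract}

\maketitle

\section{Introduction}

When the data are heavy-tailed, the empirical processes of a learning problem can oscillate far more than their gaussian limits. Bounds in terms of Rademacher complexities, such as those for median-of-means tournaments \cite{LM}, pay for these oscillations. Bartl and Mendelson \cite{BM} discovered that a learner who knows the $L_2$ distances in the class up to a constant factor can avoid that cost.

Their proof starts from the admissible sequences supplied by Talagrand's majorizing measures theorem \cite{Tal}. These are used to build one uniform estimator for multiplier classes and another for product classes. Rescaled copies of the two are then combined to compare the risks of functions at any distance from one another, and the comparisons are fed to a tournament. The purpose of this note is to show that much less is needed.

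\begin{tcolorbox}
In a convex class, a function with a large excess risk can be improved by a small move. It is therefore enough to compare risks inside small balls, and one explicit estimator does that.
\end{tcolorbox}

\subsection{The learning problem}

Let $X$ be distributed according to a probability measure $\mu$, let $Y$ be a square integrable target, and let $F\subset L_2(\mu)$ be closed, convex and separable. The learner knows $F$ and observes independent copies $(X_i,Y_i)_{i=1}^N$ of $(X,Y)$. The risk $R(f)=\E(f(X)-Y)^2$ has a unique minimiser $f^*$ in $F$. Put
\[
\sigma^2=R(f^*) \quad\text{and}\quad \Ex(f)=R(f)-R(f^*).
\]
Since $f^*$ is the nearest point to $Y$ in a convex set, $\E(f-f^*)(f^*-Y)\geq0$ for $f\in F$, and so
\begin{equation}\label{eq:convexity}
\|f-f^*\|_{L_2}^2\leq \Ex(f).
\end{equation}

\begin{assumption}\label{ass:main}
There are $L,\eta\geq1$ and a symmetric function $d$, all known to the learner, such that for all $f,h\in F$,
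\begin{itemize}
\item $\|f-h\|_{L_4}\leq L\|f-h\|_{L_2}$ and $\|f-Y\|_{L_4}\leq L\|f-Y\|_{L_2}$;
\item $\eta^{-1}\|f-h\|_{L_2}\leq d(f,h)\leq\eta\|f-h\|_{L_2}$.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{BM}, except that there the conditions on $f-h$ are imposed on $F\cup\{0\}$.

\subsection{The main result}

Write $D$ for the unit ball of $L_2(\mu)$, and $\mathcal M(H,rD)$ for the largest cardinality of an $r$-separated subset of $H\subset L_2(\mu)$. Let $(G_u)$ be the centred gaussian process with $\E G_uG_{u'}=\E u(X)u'(X)$, and put
\[
\ell(r)=\E\sup_{u\in(F-F)\cap rD}G_u .
\]

\begin{definition}
For $\kappa>0$, let $r^*(\kappa)=\max\{r_{\mathcal Q}(\kappa),r_{\mathcal M}(\kappa)\}$, where
\[
r_{\mathcal Q}(\kappa)=\inf\{r>0:\ell(r)\leq\kappa\sqrt N r\},\qquad
r_{\mathcal M}(\kappa)=\inf\{r>0:\ell(r)\leq\kappa\sqrt N r^2/\sigma\},
\]
and let
\[
\lambda^*(\kappa)=\inf\left\{r>0:\log\mathcal M(F,rD)\leq\kappa N\min\{1,r^2/\sigma^2\}\right\}.
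\]
When $\sigma=0$ we read $r/\sigma$ as $+\infty$.
\end{definition}

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, and put $\theta=10^{-5}L^{-2}\eta^{-14}$. Suppose that $r>\max\{r^*(\theta^2),\lambda^*(\theta^2)\}$. From the sample, the function $d$ and the numbers $L,\eta,r$ one can select $\widehat f\in F$ so that, with probability at least
\[
1-2\exp\left(-\theta^2N\min\left\{1,\frac{r^2}{\sigma^2}\right\}\right),
\]
both $\|\widehat f-f^*\|_{L_2}\leq r$ and $\Ex(\widehat f\,)\leq r^2$.
\end{theorem}
\end{tcolorbox}

This is the main theorem of \cite{BM}, with their constants taken to be $c_0=1$ and $c_1=c_2=\theta^2$. As in \cite{BM}, the learner is told nothing about $\sigma$. We have not tried to optimise $\theta$.

Section \ref{sec:proof} describes the procedure and derives the theorem from two propositions. The uniform mean estimator is constructed in Section \ref{sec:chain}, and the propositions are proved in Sections \ref{sec:crude} and \ref{sec:local}. The sources of the ideas we use are listed in Section \ref{sec:comparison}.

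\subsection*{Remarks and notation}

We write $|x|$ for the Euclidean norm and $\#A$ for cardinality. For a finite subset $T$ of a Euclidean space, $w(T)=\E\max_{t\in T}\inr{g,t}$, where $g$ is a standard gaussian vector. Apart from the inequalities of Markov, Chebyshev, Jensen and Hoeffding, we use only the following textbook facts (for the first two, see \cite[Chapter 7]{Ver}).
\begin{itemize}
\item \emph{Sudakov's inequality}, in its qualitative form: if $\E\sup_{u\in H}G_u<\infty$, then $\mathcal M(H,\varepsilon D)<\infty$ for every $\varepsilon>0$.
\item \emph{The Sudakov--Fernique inequality}: if $(A_t)$ and $(A'_t)$ are centred gaussian vectors with $\|A_t-A_u\|_{L_2}\leq\|A'_t-A'_u\|_{L_2}$ for all $t,u$, then $\E\max_tA_t\leq\E\max_tA'_t$.
\item The relative entropy $\KL(P\|Q)=\int\log\frac{dP}{dQ}\,dP$ obeys the chain rule, and it equals $|x-y|^2/(2s^2)$ for $P=\mathcal N(x,s^2I)$ and $Q=\mathcal N(y,s^2I)$. By Jensen's inequality, every bounded measurable $\xi$ satisfies
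\begin{equation}\label{eq:entropy}
\int\xi\,dP\leq\KL(P\|Q)+\log\int e^{\xi}\,dQ.
\end{equation}
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The analysis, though not the procedure, uses the numbers
\[
\osig=\max\{r,\sigma\}\quad\text{and}\quad n=\theta^2N r^2/\osig^2 .
\]
The theorem allows a failure probability of $2e^{-n}$, so we assume throughout that $n>\log2$. As $F-F$ is convex and contains $0$, the ratio $\ell(s)/s$ is non-increasing in $s$. The hypothesis on $r$ therefore gives $\ell(r)\leq\theta^2\sqrt N r\min\{1,r/\sigma\}\leq r\sqrt n$, and
\begin{equation}\label{eq:hyp}
\ell(s)\leq s\sqrt n\ \text{ for all } s\geq r,\qquad \log\mathcal M(F,rD)\leq n .
\end{equation}
After dividing $d$ by $\eta$, we may also assume that
\begin{equation}\label{eq:d}
d(f,h)\leq\|f-h\|_{L_2}\leq\eta^2d(f,h)\quad\text{for all } f,h\in F.
\end{equation}

Before looking at the sample, the learner chooses a maximal set $V\subset F$ whose distinct points satisfy $d(v,v')>r$. By \eqref{eq:hyp} and \eqref{eq:d}, $\#V\leq e^n$. For each $f\in F$ fix $v_f\in V$ with $d(f,v_f)\leq r$, and for $v\in V$ let
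\[
B_v=\{h\in F: d(h,v)\leq2\eta^2r\}.
\]
By \eqref{eq:d} and the triangle inequality in $L_2$,
\begin{equation}\label{eq:balls}
F\cap(f+rD)\subset B_{v_f}\quad\text{and}\quad B_v-v\subset(F-F)\cap2\eta^4rD.
\end{equation}

\subsection{The crude risk oracle}

The first $\lfloor N/2\rfloor$ observations are used to find the order of magnitude of the risk at each centre $v$.

\begin{tcolorbox}
\begin{proposition}\label{prop:crude}
From these observations the learner can compute numbers $(\rho_v)_{v\in V}$ such that, with probability at least $1-e^{-3n}$,
\begin{equation}\label{eq:crude}
\max\{r,\|v-Y\|_{L_2}\}\leq\rho_v\leq2\max\{r,\|v-Y\|_{L_2}\}\quad\text{for all } v\in V.
\end{equation}
\end{proposition}
\end{tcolorbox}

We have $\|v-Y\|_{L_2}\geq\sigma$ and $\|v_f-Y\|_{L_2}\leq\eta^2r+\sigma+\sqrt{\Ex(f)}$. Hence \eqref{eq:crude} implies that, for all $v\in V$ and $f\in F$,
\begin{equation}\label{eq:rho}
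\rho_v\geq\osig\quad\text{and}\quad \rho_{v_f}\leq6\eta^2\,\osig\max\big\{1,\sqrt{\Ex(f)}/r\big\}.
\end{equation}

\subsection{The local risk oracle}

The other $\lceil N/2\rceil$ observations are used to estimate how the risk varies inside each ball.

\begin{tcolorbox}
\begin{proposition}\label{prop:local}
From these observations and $(\rho_v)_{v\in V}$ the learner can compute functions $\Psi_v:B_v\to\R$, each taking finitely many values, with the following property. Conditionally on any first half of the sample that satisfies \eqref{eq:crude}, with probability at least $1-2e^{-3n}$,
\begin{equation}\label{eq:local}
\big|\Psi_v(h)-(R(h)-R(v))\big|\leq\frac{r^2\rho_v}{24\eta^2\,\osig}\quad\text{for all } v\in V,\ h\in B_v.
\end{equation}
\end{proposition}
\end{tcolorbox}

\subsection{The selection rule}

The learner estimates how much each function could gain by moving inside its ball, and picks one that gains the least.

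\begin{tcolorbox}
Let $\widehat f$ be a minimiser over $f\in F$ of
\[
\Gamma(f)=\Psi_{v_f}(f)-\min_{h\in B_{v_f}}\Psi_{v_f}(h).
\]
\end{tcolorbox}

A minimiser exists because $\Gamma$ takes finitely many values.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Outside an event of probability at most $3e^{-3n}\leq2e^{-n}$, both \eqref{eq:crude} and \eqref{eq:local} hold. In that case \eqref{eq:rho} shows that, for every $f\in F$, the error of $\Psi_{v_f}$ on $B_{v_f}$ is at most
\[
\tfrac14\,r\max\big\{r,\sqrt{\Ex(f)}\big\}.
\]
No function in $F$ has a smaller risk than $f^*$, so $\Gamma(f^*)\leq r^2/2$.

Now let $\Ex(f)>r^2$. Put $\alpha=r/\sqrt{\Ex(f)}<1$ and $h=(1-\alpha)f+\alpha f^*\in F$. By \eqref{eq:convexity}, $\|h-f\|_{L_2}\leq r$, so $h\in B_{v_f}$ by \eqref{eq:balls}. Since $R$ is convex, $R(f)-R(h)\geq\alpha\Ex(f)=r\sqrt{\Ex(f)}$. Therefore
\[
\Gamma(f)\geq\Psi_{v_f}(f)-\Psi_{v_f}(h)\geq\tfrac12\,r\sqrt{\Ex(f)}>\tfrac12\,r^2\geq\Gamma(f^*),
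\]
and $f$ is not selected. Thus $\Ex(\widehat f\,)\leq r^2$, and \eqref{eq:convexity} gives $\|\widehat f-f^*\|_{L_2}\leq r$.
\end{proof}

\section{Chaining with gaussian noise}\label{sec:chain}

Proposition \ref{prop:local} rests on the following variant of the uniform mean estimation theorem of \cite{BM2}. We prove it from scratch; this section does not depend on the previous one.

\begin{tcolorbox}
\begin{theorem}\label{thm:uniform}
Let $m,\Delta>0$, and let $T$ be a finite subset of a Euclidean space with $0\in T$ and $\max_{t\in T}|t|\leq\Delta$. Let $Z^1,\dots,Z^N$ be independent copies of a random vector $(Z_t)_{t\in T}$ that satisfies
\[
Z_0=0\quad\text{and}\quad\|Z_t-Z_u\|_{L_2}\leq|t-u|\ \text{ for all } t,u\in T.
\]
There is an estimator $\Phi:T\to\R$, depending only on $T,m,\Delta$ and $Z^1,\dots,Z^N$, such that with probability at least $1-2e^{-m}$,
\[
\max_{t\in T}|\Phi(t)-\E Z_t|\leq\frac{32\,w(T)+9\Delta\sqrt m}{\sqrt N}.
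\]
\end{theorem}
\end{tcolorbox}

\subsection{A random chain}

We approximate a point of $T$ by adding gaussian noise to it and rounding back to $T$. Let $\pi(y)$ be the point of $T$ nearest to $y$, with ties broken in a fixed order, and put $s_k=2^{-k}\Delta/\sqrt m$ for $k\geq0$. A sequence of vectors $(y_k)_{k\geq1}$ determines a chain in $T$:
\[
p_0=0,\qquad p_k=\pi(y_k)\ \text{ for } k\geq1.
\]
We draw this sequence in two ways, neither of which involves the data.
\begin{itemize}
\item Under $P_t$, where $t\in T$, the $y_k$ are independent and $y_k\sim\mathcal N(t,s_k^2I)$.
\item Under $Q$, the law of $y_k$ given $y_1,\dots,y_{k-1}$ is $\mathcal N(p_{k-1},s_k^2I)$.
\end{itemize}
So $Q$ imitates $P_t$ without knowing $t$, using the latest point of the chain in its place. Write $\mathsf E_t$ and $\mathsf E_Q$ for the two expectations. Let $K_k(t)$ be the relative entropy of the law of $(y_1,\dots,y_k)$ under $P_t$ with respect to its law under $Q$.

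\begin{lemma}\label{lem:chain}
For every $t\in T$,
\[
\sum_{k\geq1}\left(\frac{\mathsf E_t|p_k-p_{k-1}|^2}{s_k}+s_kK_k(t)\right)\leq32\,w(T)+8\Delta\sqrt m .
\]
\end{lemma}

\begin{proof}
Put $e_k=\mathsf E_t|p_k-t|^2/s_k$ for $k\geq0$. Since $s_{k-1}=2s_k$, the triangle inequality and the chain rule give
\[
\frac{\mathsf E_t|p_k-p_{k-1}|^2}{s_k}\leq2e_k+4e_{k-1}
\quad\text{and}\quad
K_k(t)=\sum_{j=1}^k\frac{\mathsf E_t|t-p_{j-1}|^2}{2s_j^2}=\sum_{j=1}^k\frac{e_{j-1}}{s_j}.
\]
As $\sum_{k\geq j}s_k=2s_j$, the sum in the lemma is at most $8\sum_{k\geq0}e_k$. Clearly $e_0\leq\Delta\sqrt m$, so it remains to show that $\sum_{k\geq1}e_k\leq4w(T)$.

Fix a vector $g$, and for $s>0$ let
\[
H(s)=\max_{u\in T}\left(\inr{g,u-t}-\frac{|u-t|^2}{2s}\right).
\]
Then $0\leq H(s)\leq\max_{u\in T}\inr{g,u-t}$. Expanding $|t+sg-u|^2$ shows that the maximum defining $H(s)$ is attained at $u=\pi(t+sg)$. Using the same point as a candidate in $H(2s)$ gives
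\[
\frac{|\pi(t+sg)-t|^2}{4s}\leq H(2s)-H(s).
\]
When we sum over $s=s_1,s_2,\dots$, the right-hand side telescopes, and so
\[
\sum_{k\geq1}\frac{|\pi(t+s_kg)-t|^2}{s_k}\leq4\max_{u\in T}\inr{g,u-t}.
\]
If $g$ is standard gaussian, the two sides have expectations $\sum_{k\geq1}e_k$ and $4w(T)$.
\end{proof}

\subsection{A subgaussian uniform mean estimator}

Let $\phi(x)=\max\{-1,\min\{1,x\}\}$. We estimate the mean of an increment $Z_u-Z_{u'}$ by the truncated average
\[
\psi_k(u,u')=\frac{s_k}{\sqrt N}\sum_{i=1}^N\phi\left(\frac{Z^i_u-Z^i_{u'}}{s_k\sqrt N}\right),
\]
and add these estimates along the random chain:
\[
\Phi(t)=\sum_{k\geq1}\mathsf E_t\,\psi_k(p_k,p_{k-1}).
\]

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $z(u)=\E Z_u$. We have $p_k=t$ whenever $|y_k-t|$ is less than half the smallest distance between points of $T$, so $P_t(p_k\neq t)=O(2^{-k})$. Also, $\psi_k(t,t)=0$ and $|\psi_k|\leq2\max_{i,u}|Z_u^i|$. Hence the series defining $\Phi(t)$ converges absolutely, and
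\begin{equation}\label{eq:telescope}
z(t)=\sum_{k\geq1}\mathsf E_t\big(z(p_k)-z(p_{k-1})\big).
\end{equation}

\vspace{0.5em}
\noindent\emph{Step 1: one link.}
The function $\phi$ is odd, and $e^{\phi(x)}\leq1+x+x^2$ for all $x\in\R$. So if $W_1,\dots,W_N$ are independent copies of a random variable $W\in L_2$, then for either choice of sign,
\[
\E\exp\Big(\pm\sum_{i=1}^N\phi(W_i)\Big)\leq(1\pm\E W+\E W^2)^N\leq\exp(\pm N\E W+N\E W^2).
\]
Apply this to $W=(Z_u-Z_{u'})/(s_k\sqrt N)$, for which $N\E W^2\leq|u-u'|^2/s_k^2$. It follows that
\[
\xi_k(u,u')=\frac{\sqrt N}{s_k}\,\big|\psi_k(u,u')-(z(u)-z(u'))\big|-\frac{|u-u'|^2}{s_k^2}
\]
satisfies $\E e^{\xi_k(u,u')}\leq2$.

\vspace{0.5em}
\noindent\emph{Step 2: all chains.}
Let $S_k=\mathsf E_Q\,e^{\xi_k(p_k,p_{k-1})}$, which depends on the data but not on $t$. By Step 1, $\E S_k\leq2$. Markov's inequality shows that with probability at least $1-2e^{-m}$ we have $\sum_{k\geq1}2^{-k}S_k\leq e^m$. On this event, by the concavity of the logarithm,
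\[
\sum_{k\geq1}s_k\log S_k\leq s_0\log\sum_{k\geq1}2^{-k}S_k\leq\Delta\sqrt m .
\]
For every $t\in T$, \eqref{eq:entropy} gives $\mathsf E_t\,\xi_k(p_k,p_{k-1})\leq K_k(t)+\log S_k$. Together with \eqref{eq:telescope} and the definition of $\xi_k$, this yields
\[
\sqrt N\,|\Phi(t)-z(t)|\leq\sum_{k\geq1}\left(\frac{\mathsf E_t|p_k-p_{k-1}|^2}{s_k}+s_kK_k(t)+s_k\log S_k\right).
\]
By Lemma \ref{lem:chain}, the right-hand side is at most $32\,w(T)+9\Delta\sqrt m$.
\end{proof}

\section{A crude risk oracle}\label{sec:crude}

Here the median-of-means \cite{NY} and a union bound are enough.

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Form $q=\lfloor N/(2b)\rfloor$ disjoint blocks of $b=\lceil16L^4\rceil$ observations from the first half of the sample. Since $N\geq n/\theta^2\geq10^{10}L^4n$ and $n>\log 2$, we have $q\geq32n$. Let $\widehat R(v)$ be a median of the $q$ block averages of $(v(X_i)-Y_i)^2$, and put
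\[
\rho_v=\max\big\{r,(2\widehat R(v))^{1/2}\big\}.
\]
The variance of $(v-Y)^2$ is at most $L^4R(v)^2$. By Chebyshev's inequality, a block average falls outside $[\frac12R(v),\frac32R(v)]$ with probability at most $4L^4/b\leq1/4$. By Hoeffding's inequality, the median falls outside this interval with probability at most $e^{-q/8}\leq e^{-4n}$. As $\#V\leq e^n$, all the medians lie in their intervals with probability at least $1-e^{-3n}$, and then \eqref{eq:crude} holds.
\end{proof}

\section{A local risk oracle}\label{sec:local}

On each ball $B_v$ the map $h\mapsto(h-Y)^2$ is Lipschitz from $L_2$ to $L_2$. We may therefore apply Theorem \ref{thm:uniform} to the loss itself.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Condition on a first half of the sample that satisfies \eqref{eq:crude}. The learner sets
\[
a_v=6L^2\eta^6\rho_v\quad\text{and}\quad m=N\left(\frac{12\eta^2\theta r}{\min_{v\in V}\rho_v}\right)^2 .
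\]
By \eqref{eq:rho} with $f=f^*$, we have $\osig\leq\min_v\rho_v\leq6\eta^2\osig$, and thus $4n\leq m\leq144\eta^4n$.

Fix $v\in V$, and for $h\in B_v$ let $Z_h=\big((h-Y)^2-(v-Y)^2\big)/a_v$. By \eqref{eq:balls} and \eqref{eq:crude}, $\|h-Y\|_{L_2}\leq\rho_v+2\eta^4r\leq3\eta^4\rho_v$. Hence the Cauchy--Schwarz inequality, Assumption \ref{ass:main} and \eqref{eq:d} show that for $f,h\in B_v$,
\begin{equation}\label{eq:lipschitz}
\|Z_f-Z_h\|_{L_2}\leq a_v^{-1}\|f-h\|_{L_4}\big(\|f-Y\|_{L_4}+\|h-Y\|_{L_4}\big)\leq d(f,h).
\end{equation}

\vspace{0.5em}
\noindent\emph{Step 1: a Euclidean model of $B_v$.}
Let $U\subset B_v$ be a maximal set that contains $v$ and whose distinct points satisfy $d(u,u')>r/\sqrt N$. It is finite by \eqref{eq:hyp}, \eqref{eq:d}, \eqref{eq:balls} and Sudakov's inequality. Using only $d$, the learner chooses points $(x_u)_{u\in U}$ in $\R^{\#U}$ with $x_v=0$ and
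\[
d(u,u')\leq|x_u-x_{u'}|\leq\eta^2d(u,u')\quad\text{for all } u,u'\in U.
\]
Such points exist: by \eqref{eq:d}, an isometric copy of $U-v\subset L_2(\mu)$ is an example. Whichever points are chosen, they are distinct, and the set $T=\{x_u:u\in U\}$ lies in the centred ball of radius $\Delta=2\eta^4r$. Moreover, $|x_u-x_{u'}|\leq\eta^2\|u-u'\|_{L_2}$, so the Sudakov--Fernique inequality, \eqref{eq:balls} and \eqref{eq:hyp} give
\[
w(T)\leq\eta^2\,\E\max_{u\in U}G_{u-v}\leq\eta^2\ell(2\eta^4r)\leq2\eta^6r\sqrt n .
\]

\vspace{0.5em}
\noindent\emph{Step 2: the estimator.}
Identify $U$ with $T$. By \eqref{eq:lipschitz}, Theorem \ref{thm:uniform} applies to $(Z_u)_{u\in U}$, and the second half of the sample supplies at least $N/2$ independent copies of this vector. Let $\Phi$ be the resulting estimator. For each $h\in B_v$ fix $u_h\in U$ with $d(h,u_h)\leq r/\sqrt N$, and define
\[
\Psi_v(h)=a_v\Phi(x_{u_h}).
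\]
Note that $a_v\E Z_h=R(h)-R(v)$, and that $|\E Z_h-\E Z_{u_h}|\leq r/\sqrt N$ by \eqref{eq:lipschitz}. So with probability at least $1-2e^{-4n}$, every $h\in B_v$ satisfies
\begin{align*}
\big|\Psi_v(h)-(R(h)-R(v))\big|
&\leq a_v\left(\frac{64\eta^6r\sqrt n+216\eta^6r\sqrt n}{\sqrt{N/2}}+\frac r{\sqrt N}\right)\\
&\leq400\,\eta^6a_v\,r\sqrt{\frac nN}
=2400\,L^2\eta^{12}\theta\,\frac{r^2\rho_v}{\osig}
\leq\frac{r^2\rho_v}{24\eta^2\,\osig}.
\end{align*}
Here we used $1\leq2\sqrt n$, the identity $\sqrt{n/N}=\theta r/\osig$, and the value of $\theta$. A union bound over the at most $e^n$ points of $V$ completes the proof.
\end{proof}

\section{Additional remarks}

\subsection{Comparison to previous work}\label{sec:comparison}

Theorem \ref{thm:main} is due to Bartl and Mendelson, and we know of no earlier proof other than theirs. We have kept three of their ideas: a net of $F$ at scale $r$, a crude estimate of the risk on that net from half of the sample, and a separate robust mean estimate for each link of a chain \cite{BM,BM2}. The simplification has two independent sources.

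The first is the selection rule. The tournament in \cite{BM} needs an estimate of $R(f)-R(h)$ even when $f$ and $h$ are far apart. For that reason the loss difference is split there into two product terms and a multiplier term, and each is scaled down to a localised class, estimated, and scaled back up. Our rule compares only functions in a common ball, where \eqref{eq:lipschitz} holds. This removes the decomposition, the two specialised estimators, the rescaling and the tournament. Nor do we have to discard functions of large risk beforehand, since their local gain grows as fast as the error in \eqref{eq:local}.

The second is Lemma \ref{lem:chain}, which takes the place of the majorizing measures theorem. That theorem has recently been given short information-theoretic proofs \cite{Liu,Zad,PZ2}; see also \cite{ST} for the related subgaussian comparison theorem. Inserting one of these proofs into \cite{BM} would leave all the steps listed above in place. Our lemma owes much to this line of work. The bound $\sum_{k\geq1}e_k\leq4w(T)$ is a dyadic, one-sided form of the identity between the gaussian width and the integrated error of least squares, found by Pathak and Zhivotovskiy \cite[Theorem 2.2]{PZ} and by Zadik \cite[Proposition 2.3]{Zad}. Similar telescoping appears in van Handel's interpolation method \cite{vH}. The quantity bounded in the lemma, a sum over scales of distortion and relative entropy, is a relative of Liu's functional \cite{Liu}. In \cite{Liu,Zad,PZ2} a measure that serves every $t$ is reached through a rate-distortion integral and a minimax theorem. Here the measure $Q$ is written down directly, as a plug-in forecast in the sense of Dawid \cite{Daw}, and is never converted to an admissible sequence.

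The passage from Lemma \ref{lem:chain} to Theorem \ref{thm:uniform} uses known techniques. The exponential moment bound for a truncated mean follows Catoni \cite{Cat}, and Catoni and Giulini \cite{CG} combined such bounds with gaussian perturbations and \eqref{eq:entropy}. Relative entropy replaces the union bound at each level of a chain in \cite{AB,AAV}, and randomised chains appear in \cite{ZTL}.

\subsection{The scope of the argument}

The functions in $F$ are not required to be centred at any point of the proof. The procedure can also be made measurable. Indeed, $\Gamma(f)$ depends on $f$ only through the pair $(v_f,u_f)$, which ranges over a finite set chosen before the data are seen. One may fix a representative in $F$ for each pair and break ties in a fixed order.

Like the procedure of \cite{BM}, ours is not computationally efficient, and it uses both the distance oracle and the entropy condition $r>\lambda^*$. We do not address whether either can be dropped.

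\begin{thebibliography}{99}

\bibitem{AAV} A.~R. Asadi, E.~Abbe and S.~Verd\'u. Chaining mutual information and tightening generalization bounds. \emph{Advances in Neural Information Processing Systems} 31, 2018.

\bibitem{AB} J.-Y. Audibert and O.~Bousquet. Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} 8:863--889, 2007.

\bibitem{BM} D.~Bartl and S.~Mendelson. Do we really need the Rademacher complexities? arXiv:2502.15118, 2025.

\bibitem{BM2} D.~Bartl and S.~Mendelson. Uniform mean estimation via generic chaining. arXiv:2502.15116, 2025.

\bibitem{Cat} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48:1148--1185, 2012.

\bibitem{CG} O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747, 2017.

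\bibitem{Daw} A.~P. Dawid. Statistical theory: the prequential approach. \emph{J. Roy. Statist. Soc. Ser. A} 147:278--292, 1984.

\bibitem{Liu} J.~Liu. Simple and sharp generalization bounds via lifting. arXiv:2508.18682, 2025.

\bibitem{LM} G.~Lugosi and S.~Mendelson. Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.} 22:925--965, 2020.

\bibitem{NY} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{PZ} R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.

\bibitem{PZ2} R.~Pathak and N.~Zhivotovskiy. A remark on the majorizing measures theorem for general processes. arXiv:2606.03973, 2026.

\bibitem{ST} A.~Song and M.~Talagrand. A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876, 2026.

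\bibitem{Tal} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159:99--149, 1987.

\bibitem{vH} R.~van Handel. Chaining, interpolation and convexity II: the contraction principle. \emph{Ann. Probab.} 46:1764--1805, 2018.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Zad} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321, 2026.

\bibitem{ZTL} R.~Zhou, C.~Tian and T.~Liu. Stochastic chaining and strengthened information-theoretic generalization bounds. \emph{IEEE International Symposium on Information Theory}, 2022.

\end{thebibliography}

\end{document}
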